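# Point Production of Bound States from a Nonrelativistic Unparticle at All Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large scattering length $a$ breaks the conformal symmetry that governs the point production of a nonrelativistic unparticle, and for $a>0$ it allows bound states to be produced. We show that, for zero-range interactions without the Efimov effect, the fully differential rate for producing $N$ unbound particles is exactly the same for $a$ and $-a$. At every energy, the rate for producing bound states is therefore the difference between the inclusive rates at $a$ and $-a$. This identity fixes the coefficient of the known power law for a loosely bound state recoiling against a particle, and it extends that law to a series that converges at all energies above the breakup threshold. For three particles with scaling dimension below $7/2$, which includes neutral charm mesons, we give every term of the series as an explicit integral. We also derive a dispersion relation that determines the rate above the threshold from the rate below it.

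## I. Introduction

An *unparticle*, in the sense of Georgi [1], is what a local operator of definite scaling dimension creates in a conformal field theory. Hammer and Son carried this notion over to nonrelativistic conformal field theories [2,3]. An operator of dimension $\Delta$ produces particles with total center-of-momentum (CM) energy $E$ at a rate proportional to $E^{\Delta-5/2}$. Neutrons approximately realize this behavior, because their scattering length $a$ is large and negative. Neutral charm mesons realize it with a large positive scattering length, provided the $X(3872)$ is a bound state [4].

For $a>0$, the final state can contain a two-particle bound state $X$ with binding energy $\varepsilon=1/(2\mu a^2)$, where $\mu$ is the reduced mass of its constituents. Braaten and Hammer used a conformal three-point function to study an unparticle recoiling against a particle [4,5]. They deduced that the rate for producing $X$ and one other particle behaves as

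$$
R_X\longrightarrow C_X'\,\sqrt{\varepsilon}\;E^{\Delta-3},\qquad E\gg\varepsilon . \tag{1}
$$

Their argument leaves open the constant $C_X'$, the size of the corrections, and the behavior at $E\sim\varepsilon$.

Point production has since been studied in several ways. Chowdhury, Mishra, and Son computed the first correction in $1/a$ to the inclusive rate for three neutrons [6], and Beane, Orlando, and Reffert treated many neutrons [7]. The three-neutron rate at finite $a$ has been obtained semiclassically [8] and numerically [9]. Chang, Chowdhury, Moult, and Son determined the momentum distribution of the final particles at $1/a=0$, leaving finite $a$ for future work [10]. Older results relate the bound state of a pair to its continuum at small relative momentum [11,12]. The zero-range three-boson problem has been solved analytically at zero energy for both signs of $a$ [13], and it has been reduced to a recurrence relation at general energy [14].

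In this paper, we derive relations that hold to all orders in $1/a$. Let $R$ be the inclusive rate for an $N$-particle source, $R_N$ the rate for producing $N$ unbound particles, and $R_B$ the rate for final states with at least one bound state. Under the assumptions stated in Sec. II A, we show that for $a>0$

$$
dR_N(E,a)=dR_N(E,-a),\qquad R_B(E,a)=R(E,a)-R(E,-a). \tag{2}
$$

The first identity holds point by point in $N$-particle phase space. To our knowledge neither has been noticed before. They imply

$$
R_B=\pi w\,\sqrt{\varepsilon/E}\;R_\infty(E)\,\big[1+O(\varepsilon/E)\big], \tag{3}
$$

where $R_\infty$ is the rate from the same source at $1/a=0$ and $w$ is a number that we give in closed form for three particles. We then extend Eq. (3) to all $E>0$.

## II. Amplitudes for a point source

### A. Zero-range interactions

We consider $N\ge3$ particles in their CM frame. The resonant pairs, labeled by $c$, have reduced mass $\mu$ and S-wave scattering length $a$. We set $\hbar=2\mu=1$, so $\varepsilon=1/a^2$.

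Mass-scaled Jacobi coordinates form a vector $\mathbf X$ in $d=3N-3$ dimensions, with kinetic energy $-\nabla^2$. For each pair there is an orthogonal decomposition $\mathbf X=(\mathbf r_c,\mathbf y_c)$, where $\mathbf r_c$ is the separation of the pair. The interaction is the boundary condition

$$
\Psi\longrightarrow\frac1{4\pi}\Big(\frac1{r_c}-\frac1a\Big)\,\xi_c(\mathbf y_c),\qquad r_c\to0, \tag{4}
$$

in the resonant spin or flavor state of the pair. We take these states to be real. Exchange symmetry and sums over internal indices are implied.

The Hamiltonian is linear in $1/a$:

$$
H=H_\infty-\frac{C}{a},\qquad \langle\Psi|C|\Psi\rangle=\frac1{4\pi}\sum_c\int d^{d-3}y_c\,|\xi_c|^2 . \tag{5}
$$

Up to normalization, $C$ is Tan's contact [15]. Equations such as (5) relate quadratic forms on the finite-energy states, which are those with finite $\langle H_\infty+1\rangle$.

We introduce the hyperradius $\rho=|\mathbf X|$ and write $\Psi=\rho^{-\nu}F(\rho,\Omega)$ with $\nu=d/2-1$. Scale invariance makes $H_\infty$ separable [16]. Acting on $F$, with measure $\rho\,d\rho\,d\Omega$,

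$$
H=-\partial_\rho^2-\frac1\rho\,\partial_\rho+\frac{L}{\rho^2}-\frac{W}{a\rho}, \tag{6}
$$

where $L$ and $W\ge0$ act only on the hyperangles $\Omega$.

We make three assumptions.

1. Neither the system nor any subsystem has an Efimov effect, so the energy is bounded from below. For equal-mass fermions this has been proven in the $n+1$ and $2+2$ systems [17]. We write the lowest energy for $a>0$ as $-\varepsilon_0=-\varepsilon/z_0^2$. For three particles without a trimer, $z_0=1$. Choosing $1/a=z_0\lambda$ gives
$$
0\le C\le\frac{H_\infty+\lambda^2}{z_0\lambda}\qquad\text{for all }\lambda>0. \tag{7}
$$

2. The source is the operator of lowest dimension with given conserved quantum numbers, and we work in that sector throughout. It corresponds to the lowest eigenvalue of $L$, taken to be isolated and nondegenerate:
$$
L\Phi=s^2\Phi,\qquad \Delta=s+\tfrac52,\qquad w\equiv\langle\Phi|W|\Phi\rangle . \tag{8}
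$$
We choose $\Phi$ real and normalized. We require $s>0$, $w>0$, and that $2s$ is not an integer.

3. As usual in scattering theory, the asymptotic channels are complete, so $R=R_N+R_B$.

Applied to states localized near $\rho=1$, Eq. (7) also shows that $W$ is bounded by a multiple of $L$.

### B. Two-point function

A point source is specified by $F\to\rho^{-s}\Phi$ as $\rho\to0$. To make this precise, we solve $(H-E)F=0$ order by order in $\rho$:

$$
U=\sum_{n=0}^{M}\rho^{\,n-s}\,\Phi_n,\qquad \big[L-(n-s)^2\big]\Phi_n=\frac1a\,W\Phi_{n-1}+E\,\Phi_{n-2}. \tag{9}
$$

Here $\Phi_0=\Phi$, $\Phi_{-1}=0$, and $M$ is the integer part of $2s$. The operator in brackets is positive for $1\le n\le M$, so each $\Phi_n$ is a unique real polynomial in $E$ and $1/a$.

Let $\chi(\rho)$ be a smooth real function with compact support that equals 1 near the origin. For $\rho>0$ we define

$$
S=-(H-E)\,\chi U,\qquad F=\chi U+(H-E)^{-1}S . \tag{10}
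$$

Near the origin, $S=O(\rho^{M-s-1})$. Since $M-s>-1$ and $H_\infty\ge L/\rho^2$, the Schwarz inequality shows that the overlap with $S$ is a bounded functional on finite-energy states. Thus $F$ is well defined for $E$ outside the spectrum. A change in $\chi$ cancels between its two terms.

The two-point function and the inclusive rate are

$$
G(E,a)=\int\rho\,d\rho\,d\Omega\;F\,S,\qquad R(E,a)=2\,\mathrm{Im}\,G(E+i0,a). \tag{11}
$$

The integral converges because $M-2s>-1$. The expression for $R$ is the golden rule for the source $S$, since $U$ and $S$ are real for real $E$.

The origin is a regular singular point and $F-\chi U$ has finite energy, so $F=U+b\,\rho^s\Phi+o(\rho^s)$. Green's formula gives $G=2sb$, which is independent of $\chi$. It also shows that the overlap of $S$ with an energy eigenstate is $2s$ times the coefficient of $\rho^s\Phi$ in that state. The source therefore has the matrix elements of the local operator defined in Ref. [6].

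Because $\chi$ drops out, dimensional analysis gives

$$
G(E,a)=\kappa^{2s}g(z),\qquad \kappa=\sqrt{-E},\qquad z=\frac1{\kappa a}. \tag{12}
$$

The function $g(z)$ is $G$ at $E=-1$ and $1/a=z$. The corresponding solution $F_z$ involves the inverse of $Q_z=H_\infty+1-zC$:

$$
Q_z^{-1}=Q_0^{-1/2}(1-zB)^{-1}Q_0^{-1/2},\qquad B=Q_0^{-1/2}\,C\,Q_0^{-1/2}. \tag{13}
$$

Equation (7) with $\lambda=1$ gives $0\le B\le1/z_0$. Hence $F_z$ and $g(z)=\sum_n g_nz^n$ are analytic in the $z$ plane cut along $[z_0,\infty)$, and they are real for real $z<z_0$. Equation (12) extends by analytic continuation to $\mathrm{Re}\,\kappa>0$. The physical region $E=k^2+i0$ corresponds to $\kappa=-ik$ and $z=i/(ka)$.

At $z=0$ the solution is a Bessel function:

$$
F_0=\frac{2^{1-s}}{\Gamma(s)}K_s(\rho)\,\Phi,\qquad g_0=-\frac{2\pi}{4^s\,\Gamma(s)^2\sin\pi s},\qquad R_\infty(E)=\frac{4\pi}{\Gamma(s)^2}\Big(\frac E4\Big)^{s}. \tag{14}
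$$

We next apply Green's formula to $F_0$ and $F_z$ in the region $\rho>\rho_0$. The boundary term consists of $g(z)-g_0$, noninteger powers $\rho_0^{\,n-2s}$, and terms that vanish as $\rho_0\to0$. Therefore

$$
g(z)-g_0=z\;\mathrm{f.p.}\,\langle F_0|C|F_z\rangle, \tag{15}
$$

where the finite part (f.p.) is obtained by dropping the powers of $\rho_0$. We will use the integral [18]

$$
\int_0^\infty d\rho\,K_\sigma(\rho)K_{\sigma'}(\rho)=\frac{\pi^2}{2(\cos\pi\sigma+\cos\pi\sigma')} . \tag{16}
$$

It converges for $|\mathrm{Re}\,\sigma|+|\mathrm{Re}\,\sigma'|<1$, and its analytic continuation is the finite part. The term of order $z$ in Eq. (15) then gives

$$
g_1=\frac{\pi^2\,w}{4^s\,\Gamma(s)^2\cos\pi s}. \tag{17}
$$

### C. Breakup amplitude

The Fourier transform of $\Psi$ is $A(\mathbf K)/(K^2-E)$, where $A$ is the Fourier transform of $J=(-\nabla^2-E)\Psi$. The differential rate for $N$ unbound particles is

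$$
dR_N=\big|A(\mathbf K;E+i0,a)\big|^2\;2\pi\,\delta(E-K^2)\,\frac{d^dK}{(2\pi)^d}. \tag{18}
$$

Away from the origin, $J=\sum_c\delta^3(\mathbf r_c)\,\xi_c(\mathbf y_c)$. At the origin, we define the nonintegrable powers in $\rho^{-\nu}U$ by their finite parts. This prescription does not affect Eq. (18), because a compactly supported part of $\Psi$ has no pole at $K^2=E$. It produces no logarithms, because $2s$ is not an integer. For real $\kappa$ with $z<z_0$, we therefore have the scaling relation

$$
A(\mathbf K;-\kappa^2,a)=\kappa^{\,s-\nu}\,\mathcal A(\mathbf K/\kappa,\,z), \tag{19}
$$

where $\mathcal A(\mathbf P,z)$ is the amplitude constructed from $F_z$.

To reach the physical region we need $\mathcal A$ at complex $\mathbf P$, which requires exponential decay of $\xi_c$. We obtain it by Agmon's method [19]. Let $V=Q_z^{-1}S$ and $\theta=\exp[\beta\min(\rho,\rho_1)]$ with $0<\beta<1$. Set $\lambda^2=1-\beta^2$ and $z_+=\max(\mathrm{Re}\,z,0)$.

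We take the overlap of $Q_zV=S$ with $\theta^2V$. The weight $\theta$ commutes with $L$ and $W$, so an integration by parts followed by Eq. (7) gives

$$
\begin{aligned}
\mathrm{Re}\,\langle\theta V|\theta S\rangle&=\big\langle\theta V\big|\,H_\infty+1-(\theta'/\theta)^2-(\mathrm{Re}\,z)\,C\,\big|\theta V\big\rangle\\
&\ge\Big(1-\frac{z_+}{z_0\lambda}\Big)\big\langle\theta V\big|H_\infty+\lambda^2\big|\theta V\big\rangle .
\end{aligned}\tag{20}
$$

The left side is at most a constant times $\langle\theta V|H_\infty+\lambda^2|\theta V\rangle^{1/2}$. That constant stays bounded as $\rho_1\to\infty$, because $S$ has compact support. If $z_+<z_0\lambda$, the expectation value is therefore bounded uniformly in $\rho_1$, and by Eq. (7) so is $\langle\theta V|C|\theta V\rangle$. Thus $e^{\beta|\mathbf y_c|}\xi_c$ is square integrable at large $|\mathbf y_c|$, locally uniformly in $z$.

The part of $J$ near the origin has a Fourier transform that is entire in $\mathbf P$. It follows that $\mathcal A(\mathbf P,z)$ is jointly analytic in the convex domain

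$$
|\mathrm{Im}\,\mathbf P_c|^2+z_+^2/z_0^2<1\qquad\text{for all }c, \tag{21}
$$

where $\mathbf P_c$ is the component of $\mathbf P$ conjugate to $\mathbf y_c$. Since $J$ is real for real $z$, throughout this domain

$$
\mathcal A(\mathbf P,z)^*=\mathcal A(-\mathbf P^*,z^*). \tag{22}
$$

## III. Point production rates

### A. Unbound particles

Fix a real $\mathbf K$ with $|\mathbf K|=k$ for which no resonant pair has zero relative momentum. Then $|\mathbf K_c|<k$ for every $c$. The excluded configurations have measure zero.

We continue Eq. (19) in $\kappa$ along a path with two parts. It starts at a large real value and follows a circular arc clockwise to the line $\mathrm{Re}\,\kappa=\delta>0$. It then follows that line to $\kappa=\delta-ik$.

Along this path $E=-\kappa^2$ avoids the spectrum, so the left side of Eq. (19) is analytic (after smearing over nearby real $\mathbf K$, if necessary). On the right side, $|\mathbf K_c/\kappa|\le|\mathbf K_c|/k<1$ everywhere on the path. Moreover, $|z|$ is arbitrarily small on the arc, and $|\mathrm{Re}\,z|\le\delta/(k^2|a|)$ on the line. For small $\delta$, the arguments of $\mathcal A$ therefore remain in the domain (21), for either sign of $a$. The limit $\delta\to0$ gives

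$$
A(\mathbf K;k^2+i0,a)=(-ik)^{s-\nu}\,\mathcal A\big(i\hat{\mathbf K},\,i/(ka)\big). \tag{23}
$$

The point $\mathbf P=i\hat{\mathbf K}$ is invariant under $\mathbf P\to-\mathbf P^*$, while $z\to z^*$ reverses the sign of $a$. Equation (22) now yields

$$
\boxed{\,A(\mathbf K;E+i0,-a)=e^{-i\pi(s-\nu)}\,A(\mathbf K;E+i0,a)^*\,} \tag{24}
$$

for $K^2=E$. Inserting this into Eq. (18) proves the first identity in Eq. (2).

Every distribution of the $N$ unbound particles, including the recoil spectrum of a single particle, is thus independent of the sign of $a$. The function $\mathcal A$ is also analytic at $z=0$. At fixed generic momenta, the conformal distributions of Ref. [10] therefore receive no correction before order $1/a^2$.

### B. Final states with bound states

If the scattering length is negative, no subsystem has a bound state, because the virial theorem would require $2\langle H_\infty\rangle+\langle C\rangle/|a|=0$. For $a>0$ we therefore have

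$$R(E,-a)=R_N(E,-a)=R_N(E,a).$$

Subtracting this from $R(E,a)$ proves the second identity in Eq. (2). It holds trivially for $E<0$, where $R_N$ and $R(E,-a)$ vanish. For $E>0$, Eqs. (11) and (12) and the reality of $g$ give

$$
\boxed{\,R_B(E,a)=4\cos(\pi s)\,E^{s}\;\mathrm{Im}\,g\big(i\sqrt{\varepsilon/E}\,\big)\,} \tag{25}
$$

Only the odd Taylor coefficients of $g$ contribute. Using Eqs. (14) and (17), we obtain

$$
R_B=\pi w\sqrt{\frac\varepsilon E}\;R_\infty(E)\left[1+\sum_{j=1}^\infty\frac{g_{2j+1}}{g_1}\Big(-\frac\varepsilon E\Big)^{j}\right]. \tag{26}
$$

The series converges for $E>\varepsilon_0$. Its leading term has the exponent $s-\frac12=\Delta-3$ of Eq. (1), now for any $N$ and any angular momentum, and with a definite coefficient. There is no correction of relative order $\sqrt{\varepsilon/E}$.

The same coefficients give the inclusive rate for either sign of $a$:

$$
R=R_\infty(E)\Big[1+\frac{\pi w}{2ka}+O(\varepsilon/E)\Big]. \tag{27}
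$$

Since $R(E,a)+R(E,-a)=R_B+2R_N$, there is also a parameter-free prediction for rates measured at a single positive $a$:

$$
\frac{R_B}{R_B+2R_N}=\frac{\pi w}{2}\sqrt{\frac\varepsilon E}\;\big[1+O(\varepsilon/E)\big]. \tag{28}
$$

The leading term of Eq. (26) can be cross-checked with a final-state-interaction estimate [11,12]. At $1/a=0$ the momentum distribution is $|\Phi(\hat{\mathbf K})|^2$ [10], so resonant pairs with small relative momentum $q$ are produced at the rate $R_\infty w\,dq/k$. A finite $a>0$ multiplies this by $q^2/(q^2+1/a^2)$ and adds a bound state with weight $\pi/a$ in place of $dq$. The bound state contributes $\pi wR_\infty/(ka)$, and the continuum loses half that amount. This agrees with Eqs. (26) and (27).

The range of convergence can be extended to all $E>0$. The bracket in Eq. (26) is $[g(z)-g(-z)]/(2g_1z)$, which is analytic in $z^2=-\varepsilon/E$ except on $[z_0^2,\infty)$. The variable $t=\varepsilon_0/(E+\varepsilon_0)$ maps this cut to $t\ge1$ and maps positive energies to $0<t<1$. Substituting $\varepsilon/E=z_0^2\,t/(1-t)$, we find

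$$
R_B=\pi w\sqrt{\frac\varepsilon E}\;R_\infty(E)\Big[1+\sum_{n=1}^\infty c_nt^n\Big],\qquad c_n=\sum_{j=1}^n\binom{n-1}{j-1}(-z_0^2)^j\,\frac{g_{2j+1}}{g_1}. \tag{29}
$$

This series converges for every $E>0$.

### C. Dispersion relation

We now specialize to $s<1$, that is, $\Delta<7/2$. In this case $F_z-F_0$ has finite energy, and the overlap with $CF_0$ is bounded on finite-energy states. Hence $F_z=F_0+zQ_z^{-1}CF_0$, and Eq. (15) becomes

$$
g(z)=g_0+g_1z+z^2\,\langle h|(1-zB)^{-1}|h\rangle,\qquad h=Q_0^{-1/2}CF_0 . \tag{30}
$$

The vector $h$ is orthogonal to the kernel of $B$, because a state with vanishing $\xi_c$ has no overlap with $CF_0$. The spectral theorem for $B$ therefore gives

$$
g(z)=g_0+g_1z+z^2\int_{z_0}^\infty\frac{dm(u)}{u^2\,(u-z)}, \tag{31}
$$

with the positive measure $dm=\mathrm{Im}\,g(u+i0)\,du/\pi$.

For $a>0$, the cut corresponds to energies $-\varepsilon_0\le E'<0$ below the breakup threshold. There $u=\sqrt{\varepsilon/|E'|}$ and $R_B(E')=2|E'|^s\,\mathrm{Im}\,g(u+i0)$. We insert Eq. (31) into Eq. (25) and change variables from $u$ to $E'$. For every $E>0$, the result is

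$$
\boxed{\,R_B(E)=\pi w\sqrt{\frac\varepsilon E}\;R_\infty(E)-\frac{\cos\pi s}{\pi}\int_{-\varepsilon_0}^{0}dE'\,\Big(\frac{E}{|E'|}\Big)^{\Delta-3}\frac{R_B(E')}{E-E'}\,} \tag{32}
$$

Any $N$-particle bound states contribute delta functions to $R_B(E')$. Both subtraction constants in Eq. (31) are known, so the rate below threshold also determines the inclusive rate at all energies for both signs of $a$.

For $3<\Delta<7/2$ we have $\cos\pi s<0$, and Eq. (32) has three consequences:

- The power law in Eq. (3) is a strict lower bound on $R_B$ at every positive energy.
- The ratio $R_B/E^{\Delta-3}$ decreases monotonically, so the local exponent $d\ln R_B/d\ln E$ is always below $\Delta-3$.
- Every $c_n$ is positive, so each partial sum of Eq. (29) is also a lower bound. This follows from $1/(E-E')=\sum_{n\ge0}(\varepsilon_0+E')^n/(E+\varepsilon_0)^{n+1}$.

For $5/2<\Delta<3$, all of these inequalities are reversed.

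### D. Bound state recoiling against a particle

For three particles and $E>0$, $R_B$ is the rate $R_X$ of Eq. (1). We take two identical particles of mass $M_1$, each resonant with a third. The bound state has mass $M_2$, and we define $\sin\gamma=M_1/M_2$. Let $\eta$ be the exchange factor between the two resonant channels. It is $-1$ for identical fermions and $1/2$ for the charm-meson channels of Ref. [4].

The eigenvalue problem $(L-xW)\Phi_x=\sigma^2\Phi_x$ is the hyperangular problem with $\rho/a$ replaced by a constant $x$. For orbital angular momentum $\ell$, it is solved by Efimov's ansatz [20]: $\Phi_x$ is $\varphi_\sigma(\alpha)\,Y_\ell(\hat{\mathbf y})/\sin2\alpha$ plus its exchange term, where $\tan\alpha=r/y$. The function $\varphi_\sigma$ satisfies

$$-\varphi_\sigma''+\frac{\ell(\ell+1)}{\cos^2\alpha}\,\varphi_\sigma=\sigma^2\varphi_\sigma,\qquad\varphi_\sigma(\pi/2)=0 .$$

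At $r=0$, the exchanged coordinates are $\mathbf r'=\mathbf y\cos\gamma$ and $\mathbf y'=-\mathbf y\sin\gamma$. The boundary condition (4) therefore becomes

$$
x=\Lambda(\sigma)\equiv-\frac1{\varphi_\sigma(0)}\left[\varphi_\sigma'(0)+\frac{(-1)^\ell\,\eta}{\sin\gamma\cos\gamma}\,\varphi_\sigma\Big(\frac\pi2-\gamma\Big)\right]. \tag{33}
$$

The exponent $s$ is the smallest positive zero of $\Lambda$. For the two lowest partial waves,

$$
\varphi_\sigma^{(\ell=0)}=\sin\!\big[\sigma(\tfrac\pi2-\alpha)\big],\qquad \varphi_\sigma^{(\ell=1)}=\sigma\cos\!\big[\sigma(\tfrac\pi2-\alpha)\big]-\tan\alpha\,\sin\!\big[\sigma(\tfrac\pi2-\alpha)\big]. \tag{34}
$$

In a given partial wave, the angular dependence of $\xi_c$ is fixed and the two pairs are related by exchange. Thus $W=|v\rangle\langle v|$ has rank one, and the eigenvalue condition can also be written as $x\,\langle v|(L-\sigma^2)^{-1}|v\rangle=1$. Comparing with Eq. (33), and taking the residue at $\sigma=s$, we find

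$$
\langle v|(L-\sigma^2)^{-1}|v\rangle=\frac1{\Lambda(\sigma)},\qquad w=-\frac{2s}{\Lambda'(s)}. \tag{35}
$$

This determines the coefficient in Eq. (3). The table lists its values, with $s$ and the charm-meson mass ratios taken from Refs. [4,6].

| System | $\ell$ | $\sin\gamma$ | $s$ | $-\Lambda'(s)$ | $\pi w$ |
|---|---|---|---|---|---|
| $D^0X$ | 0 | 0.48166 | 0.60119 | 0.922 | 4.10 |
| $D^{*0}X$ | 0 | 0.51834 | 0.58697 | 0.896 | 4.12 |
| Equal-mass fermions | 1 | 1/2 | 1.77272 | 2.108 | 5.284 |
| Equal-mass fermions | 0 | 1/2 | 2.16622 | 1.641 | 8.295 |

For the fermions, the coefficients $\pi w/2$ in Eq. (27) are 2.642 and 4.148. They agree with the values 2.64179 and 4.14759 obtained by conformal perturbation theory in Ref. [6].

For $s<1$ we can give all the remaining coefficients. Equation (30) implies $g_n=\langle F_0|C\,(Q_0^{-1}C)^{n-1}|F_0\rangle$ for $n\ge2$. We invert $\rho^2Q_0=-(\rho\partial_\rho)^2+\rho^2+L$ with the Kontorovich–Lebedev transform [18], which was applied to zero-range interactions in Ref. [14]. The transform replaces this operator by $\tau^2+L$. By Eq. (35), the kernel with respect to the measure $\rho'd\rho'$ is

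$$
\langle v|Q_0^{-1}|v\rangle(\rho,\rho')=\frac2{\pi^2}\int_0^\infty d\tau\,\frac{\tau\sinh\pi\tau}{\Lambda(i\tau)}\,K_{i\tau}(\rho)\,K_{i\tau}(\rho'). \tag{36}
$$

Each of the $n$ factors of $C=W/\rho$ then produces one integral of the form (16). Dividing by Eq. (17), we obtain

$$
\frac{g_n}{g_1}=2\cos\pi s\,\prod_{j=1}^{n-1}\int_0^\infty d\tau_j\,\frac{\tau_j\sinh\pi\tau_j}{\Lambda(i\tau_j)}\;\prod_{j=0}^{n-1}\frac1{b_j+b_{j+1}}, \tag{37}
$$

where $b_j=\cosh\pi\tau_j$ for $1\le j\le n-1$ and $b_0=b_n=\cos\pi s$. Equations (29), (33), (35), and (37) give $R_X$ explicitly at every energy above the breakup threshold. Both charm-meson systems have $3<\Delta<7/2$, so these formulas and the bounds of Sec. III C apply to them.

As a final check, consider the limit $\eta\to0^+$ with $\ell=0$, in which the third particle decouples. Then $\Lambda=\sigma\cot(\pi\sigma/2)$, $s\to1$, and $\pi w\to4$. Integrating the two-body spectral function over the momentum of the third particle, with $R_\infty=\pi E$, gives

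$$
R=\pi\Big(\sqrt{E+\varepsilon}+\frac1a\Big)^2\quad(E>0),\qquad R_X=\frac{4\pi}{a}\sqrt{E+\varepsilon}\quad(E>-\varepsilon,\ a>0). \tag{38}
$$

These expressions satisfy Eqs. (2), (26), and (32).

## IV. Conclusion

A finite scattering length breaks the conformal symmetry of an unparticle, but the amplitude for its decay into unbound particles retains an exact reflection property. Reversing the sign of $a$ conjugates that amplitude, up to a constant phase. The production of bound states is therefore determined by the two-point function alone. We used this to extend the scaling law of Ref. [5] to a normalized rate valid at all energies above the breakup threshold. For $D^0X$ and $D^{*0}X$, the rate approaches $4.1\sqrt{\varepsilon/E}\,R_\infty(E)$ from above, with a relative correction of order $\varepsilon/E$.

These results are exact within the zero-range theory, for a source with a single scaling dimension. They do not include range corrections, decay widths, or the finite size of the source. For four or more particles, they rely on the stability and completeness assumptions of Sec. II A, and they give the sum over all final states that contain bound states. It would be useful to separate those channels.

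It would also be interesting to include the effective range $r_0$. A correction to the amplitude with a real coefficient times $\kappa r_0$ is a pure phase at first order when $\kappa=-ik$. This may explain the vanishing linear range correction noted in Refs. [6,7,9], although we have not derived it here. Finally, Eq. (2) can be tested directly with the integral equations of Refs. [4,9], and perhaps with ultracold atoms, for which the sign of $a$ can be reversed.
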